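\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Receding contact lines without slip]{Strong solutions of the no-slip thin-film equation with arbitrary receding contact lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study droplets governed by the thin-film equation with the no-slip condition. Formal asymptotics predict that their contact lines can recede, with a logarithmically divergent slope and at a speed that the equation does not determine. Kn\"upfer and Vel\'azquez left open whether different contact-line paths can really emerge from one initial datum. We prove that they can. Every receding $C^{1,1}$ path that matches the initial velocity is, for a short time, the contact line of a strong solution, whereas advancing paths are impossible. The solution has finite surface energy, obeys the predicted asymptotics at every time, and is unique among solutions of comparable size. For slow paths and nearly parabolic droplets it exists as long as the path does, so that an equilibrium can collapse to a point mass in finite time. Solutions with regular data are limits of solutions with vanishing Navier slip. The proof combines an analysis of the squared slope in von-Mises coordinates with a weighted estimate for the velocity relative to the contact lines.
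\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Setting}
Consider the free-boundary problem
\begin{subequations}\label{free}
\begin{align}
h_t+\big((h^3+\lambda h^2)h_{yyy}\big)_y&=0 &&\text{for } s_-(t)<y<s_+(t),\label{tfe}\\
h&=0 &&\text{at } y=s_\pm(t),\\
(h^2+\lambda h)h_{yyy}&\to\dot s_\pm(t) &&\text{as } y\to s_\pm(t).\label{kin}
\end{align}
\end{subequations}
It describes the height $h$ of a viscous Newtonian droplet in the lubrication approximation. The points $s_\pm$ are the contact lines and $\lambda\ge0$ is the Navier slip length. Condition \eqref{kin} says that the contact lines move with the mean horizontal velocity of the liquid. For $\lambda>0$ one usually closes the problem by prescribing the contact angle, see \cite{K}.

Our main interest is the no-slip case $\lambda=0$. There a moving contact line dissipates energy at an infinite rate \cite{HS}, which is often summarized by saying that it cannot move. The equation does, however, have receding traveling waves \cite{BKO,DW}. Matched asymptotics \cite{KB,KV} suggest that every receding path carries a solution with
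\begin{equation}\label{typeb}
h=(3|\dot s_\pm|)^{\frac13}\,\xi\,\big(\ln\tfrac1\xi\big)^{\frac13}(1+o(1))\qquad\text{as }\xi:=|y-s_\pm(t)|\downarrow0 .
\end{equation}
Kn\"upfer and Vel\'azquez \cite{KV} call this regime (b). They obtain it formally as a limit $\lambda\downarrow0$ in which the microscopic contact angle grows like $(3|\dot s_\pm|\ln\frac1\lambda)^{1/3}$. They leave open the rigorous construction, and in particular whether distinct prescribed paths can arise from the same initial data. We carry out this construction and answer the question affirmatively.

\subsection{Transformation onto a fixed domain}
Regard $s_\pm$ as given and put
\[
R:=s_+-s_-,\qquad y=s_-+Rz,\qquad \tau:=\int_0^tR^{-7}\dd t',\qquad \eta:=Rh .
\]
Let primes denote derivatives in $z\in(0,1)$. Then \eqref{tfe} becomes
\begin{equation}\label{eq}
\eta_\tau+(\eta v)'=0,\qquad v:=U-W,\qquad U:=(\eta^2+\mu\eta)\eta''',
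\end{equation}
where $\mu:=\lambda R$ and
\begin{equation}\label{W}
W:=V_-(1-z)-V_+z,\qquad V_\pm:=\mp R^6\dot s_\pm,\qquad \mu_\tau=W'\mu .
\end{equation}
Thus $v$ is the velocity relative to the contact lines, and \eqref{kin} reads $v=0$ at $z=0,1$. The contact lines recede if $V_\pm\ge0$. We also use the friction coefficient $f$ and the stress $\sigma$,
\begin{equation}\label{sigma}
f:=\frac1{\eta+\mu},\qquad \sigma:=\tfrac12\eta'^2-\eta\eta'',\qquad\text{so that}\qquad fU=\eta\eta'''=-\sigma' .
\end{equation}

\subsection{Heuristics: the singular mode in von-Mises coordinates}
Following Gnann, Lienstromberg, and Nik \cite{GLN}, we view the squared slope $u:=\eta'^2$ near $z=0$ as a function of the height $x:=\eta$. Then
\begin{equation}\label{mises}
2\eta\eta''=xu_x,\qquad 2\sigma=u-xu_x,\qquad xu_{xx}=\frac{2fU}{\sqrt u}.
\end{equation}
For a power-law fluid with exponent $\alpha$, the contact-line velocity appears in \cite{GLN} through the coefficient of a singular mode $x^{1-1/\alpha}$ of $u$. This mode vanishes at $x=0$ for a shear-thinning fluid, so the contact angle can be prescribed there.

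For a Newtonian fluid the mode is logarithmic. Indeed, \eqref{mises} with $\mu=0$ and $U=V_-$ suggests $u^{3/2}\approx3V_-\ln\frac1x$. This is impossible for $V_-<0$, and for $V_->0$ it leaves no angle to prescribe. We therefore exchange the roles of the two quantities: we prescribe the coefficient of the mode and leave the slope free.

\subsection{Heuristics: the leading-order estimate}
The usual energy estimate is of no use, because the dissipation $\int fU^2$ is infinite. Instead we differentiate \eqref{sigma} along the flow. With $D:=\partial_\tau+v\partial_z$ this gives
\[
fDv+(\eta^2v'')''-4(\sigma v')'=\text{forcing and higher-order terms}.
\]
The operator on the left is coercive where $\sigma>0$. By \eqref{sigma}, a receding motion increases $\sigma$ towards the contact line. To keep $\sigma$ positive we thus need only bound $\int f|v|$. The natural quantity $\int fv^2$ fails to do so by a logarithm, so we work with
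\begin{equation}\label{N}
N:=\int_0^1\omega fv^2\dd z,\qquad \omega:=\eta^{-a},
\end{equation}
for a small exponent $a>0$.

\section{Main results and discussion}
\subsection{Main results}
A \emph{path} is a pair $s_\pm\in C^{1,1}_{\rm loc}([0,T))$ with $s_-<s_+$, $s_-(0)=0$, and $s_+(0)=1$. It is \emph{receding} if $\dot s_-\ge0\ge\dot s_+$. The initial datum $h_0\in C^0([0,1])$ is positive in $(0,1)$ and vanishes at both ends.

A \emph{strong solution} is a continuous function $h$ on $[0,T)\times\R$ with $h(0,\cdot)=h_0$ and the following properties:
\begin{itemize}
\item $h$ is positive for $s_-<y<s_+$ and zero elsewhere;
\item $h$ is smooth and solves \eqref{tfe} in $\{h>0,\ t>0\}$;
\item $v\in L^2(0,\tau(t);H^1_0(0,1))$ for every $t<T$.
\end{itemize}
The last property gives \eqref{kin} for almost every $t$. It also shows that no mass crosses the contact lines. Hence $\int h\dd y$ is conserved, and \eqref{tfe} holds in the sense of distributions on $(0,T)\times\R$, with the flux extended by zero.

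We treat two classes of data:
\begin{enumerate}
\item[(A)] $h_0\in H^3(0,1)$, $h_0'(0)>0>h_0'(1)$, $\dot s_\pm(0)=0$, and $\lambda\in[0,1]$;
\item[(B)] $h_0\in C^\infty((0,1))$, $U_0:=h_0^2h_0'''\in H^1(0,1)$, $U_0(0)=\dot s_-(0)>0>\dot s_+(0)=U_0(1)$, and $\lambda=0$.
\end{enumerate}
In (A) a regular droplet starts to recede. In (B) it is already receding, at arbitrary speeds. For instance, $h_0$ may agree with traveling waves near its ends. Neither class involves a smallness condition.

\begin{theorem}[Existence, asymptotics, and uniqueness]\label{th:local}
Let the path be receding and assume {\rm(A)} or {\rm(B)}. Then there is $T_0>0$, independent of $\lambda$, and a strong solution $h=h^\lambda$ on $[0,T_0)$ with the following properties.
\begin{enumerate}
\item[(i)] We have $h\in C^0([0,T_0);W^{1,p}(\R))$ for all $p<\infty$. On each compact time interval there are $c,C>0$, independent of $\lambda$, such that at points of $\{h>0\}$ with $|y-s_\pm(t)|\le c$,
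\begin{equation}\label{law}
|h_y|\ge c\qquad\text{and}\qquad\Big|h_y^2-\Big(3|\dot s_\pm(t)|\ln_+\frac1{h+\lambda}\Big)^{\frac23}\Big|\le C .
\end{equation}
\item[(ii)] Let $\lambda=0$ and $t\in[0,T_0)$. If $\dot s_\pm(t)\ne0$, then \eqref{typeb} holds at $s_\pm(t)$ and $\int h^3h_{yyy}^2\dd y=\infty$. If $\dot s_\pm(t)=0$, then the contact angle at $s_\pm(t)$ exists and is finite and nonzero.
\item[(iii)] Let $\lambda=0$, and let $\tilde h$ be a strong solution with the same datum and path. If $\tilde h/h$ is bounded above and away from zero on compact time intervals, then $\tilde h=h$.
\end{enumerate}
Conversely, the path of every strong solution with $\lambda=0$ is receding.
\end{theorem}

\begin{theorem}[Global existence for slow paths]\label{th:global}
There are universal constants $\eps_0,C>0$ with the following property. Assume {\rm(A)} with $\int h_0\dd y=1$ and $\|h_0'''\|_{L^2}\le\eps_0$, and let the path be receding with
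\begin{equation}\label{slow}
R^6|\dot s_\pm|+R^{13}|\ddot s_\pm|\le\eps_0\qquad\text{almost everywhere in }(0,T),\quad T\le\infty .
\end{equation}
Then Theorem~\ref{th:local} holds with $T_0=T$, and $|\eta-6z(1-z)|\le C\eps_0$ everywhere. If $T=\infty$ and the path is eventually constant, then $\eta\to6z(1-z)$ uniformly in $z$ and exponentially fast in time.
\end{theorem}

\begin{theorem}[Vanishing slip]\label{th:slip}
Assume {\rm(A)} in Theorem~\ref{th:local}, or the hypotheses of Theorem~\ref{th:global}. For $\lambda>0$ the solution $h^\lambda$ has finite contact angles $\theta^\lambda_\pm(t):=\lim_{y\to s_\pm(t)}|h^\lambda_y|$. As $\lambda\downarrow0$, uniformly on compact time intervals,
\[
\sup_y|h^\lambda-h^0|\to0\qquad\text{and}\qquad\frac{\theta^\lambda_\pm(t)^3}{3\ln\frac1\lambda}\to|\dot s_\pm(t)| .
\]
\end{theorem}

\subsection{Discussion}
By Theorem~\ref{th:local}, every datum in (A) or (B) gives rise to infinitely many solutions of the no-slip equation, parametrized by their contact lines. This answers the question in \cite{KV}. Once the path is chosen, no further boundary condition can be imposed in the class of (iii).

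Theorem~\ref{th:global} shows how far the non-uniqueness goes. The parabola $h_0=6y(1-y)$ is an equilibrium. Let $\dot s_\pm=\mp\frac{\eps_0}2\min\{t,1\}$. Then \eqref{slow} holds and $R$ reaches zero in finite time, so a second solution with this datum collapses to a Dirac mass. If instead we bring the path slowly to rest at a width $R_\infty\in(0,1)$, the solution converges to the narrower parabola. Its energy $\frac12\int h_y^2\dd y$ then rises from $6$ towards $6R_\infty^{-3}$.

These solutions do not contradict the conjecture that finite dissipation forces a fixed support \cite[Conjecture~3.1]{KV}, since their dissipation is infinite while they move. For the same reason they lie outside the classical weak theory \cite{BF,BBD}. Theorem~\ref{th:slip} shows that they are nevertheless limits of solutions with slip, and it confirms the relation between speed and angle predicted in \cite{KV}.

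To our knowledge, receding no-slip solutions were previously available only as special solutions \cite{BKO,DW} or formal expansions \cite{KB,KV}. Constant paths give pinned solutions, regime (a) of \cite{KV}, for which a separate construction is announced there. The relation between the cubed slope and the logarithm of the height goes back to Voinov \cite{V}. For traveling waves with slip it was proved in \cite{GGO,GW}, where the height also serves as the independent variable.

Our strategy is adapted from \cite{GLN}. We study the squared slope in von-Mises coordinates, split off the part that carries the contact-line velocity, and control the remainder by Hardy's inequality and a higher-order estimate based on convexity. Here the relevant quadratic form is $\int(\eta^2v''^2+4\sigma v'^2)\dd z$. It is the second variation of the surface energy along displacements, which is familiar from optimal transport, see \cite{CS,S}.

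\subsection{Outlook}
For large data or fast paths our result is local in time. We expect a rim to form behind which the film develops a dimple, and we do not know whether the solution remains strong. In Theorem~\ref{th:slip} the path is prescribed and the angles are an output. We do not treat the slip problem with an exactly prescribed angle, nor the faster regime (c) conjectured in \cite{KV}.

\subsection{Conventions}
We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. Constants never depend on $\lambda$ or on the regularization parameter $\eps$. We put
\[
d:=z(1-z),\qquad I_\delta:=[\delta,1-\delta],\qquad \kappa:=10^{-3},
\]
and we write $\|W\|$ and $\|W_\tau\|$ for maxima over $z\in[0,1]$. Throughout, $0<a\le10^{-2}$, $0<\delta<\frac12$, and $0\le\mu\le1$. Statements about $z=0$ carry over to $z=1$ by reflection.

\subsection{Outline}
In \S\ref{sec:wall} we study profiles near the contact line at a fixed time. In \S\ref{sec:nonlinear} we introduce a non-degenerate problem and derive a differential inequality for $N$. In \S\ref{sec:exist} we close the estimates, prove uniqueness, and pass to the limit.

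\section{Asymptotics and weighted estimates near the contact line}\label{sec:wall}
\subsection{Asymptotics}
The first lemma is elementary. For traveling waves it is classical \cite{BKO}.

\begin{lemma}\label{lem:sign}
Let $h\in C^0([0,\xi_1])\cap C^3((0,\xi_1])$ be positive for $\xi>0$. Suppose $h(0)=0$ and $h^2h'''\to V\ne0$ as $\xi\downarrow0$. Then $V>0$. Moreover, $h$ is concave near $0$, $h'\to\infty$, and $hh''$ is bounded near $0$.
\end{lemma}
\begin{proof}
If $h'$ is bounded above near $0$, then $h\lesssim\xi$, and hence $Vh'''\gtrsim\xi^{-2}$. Integrating twice gives
\begin{equation}\label{dich}
Vh''\to-\infty\qquad\text{and}\qquad Vh'\to+\infty .
\end{equation}
If $V<0$, then $h''$ decreases near $0$, so it is bounded below there and $h'$ is bounded above. Now \eqref{dich} gives $h'\to-\infty$, which contradicts $h>0=h(0)$.

If $V>0$, then $h''$ increases near $0$. A lower bound for $h''$ would contradict \eqref{dich}, so $h''\to-\infty$ and $h$ is concave near $0$. Using \eqref{dich} again, $h'\to\infty$. Finally, choose $\xi_2$ with $h'\ge1$ and $0<h^2h'''\le2V$ on $(0,\xi_2]$. There
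\[
h|h''|\le h|h''(\xi_2)|+2Vh\int_\xi^{\xi_2}h^{-2}\dd\xi'\le h|h''(\xi_2)|+2V.\qedhere
\]
\end{proof}

Now let $\eta\in C^0([0,1])\cap H^3_{\rm loc}((0,1))$ be positive in $(0,1)$ and let $V_\pm\ge0$. Define $v$ and $N$ by \eqref{eq} and \eqref{N}, and put $x_0:=\eta(\delta)$ and $\theta:=\eta'(\delta)$. We call $\eta$ \emph{wedge-like} at $z=0$ if $\theta>0$ and
\begin{gather}
\eta'\ge\tfrac12\theta\quad\text{on }(0,\delta],\label{w1}\\
x_0|\eta''(\delta)|\le\kappa\theta^2,\qquad\|W\|\le\kappa\theta^3,\qquad Nx_0^a\le a\kappa^2\theta^5.\label{w2}
\end{gather}

\begin{lemma}\label{lem:profile}
If $\eta$ is wedge-like at $z=0$, then on $(0,\delta]$
\begin{equation}\label{profile}
\eta'\ge\tfrac34\theta,\qquad|\eta\eta''|\le\tfrac14\eta'^2,\qquad
\Big|\eta'^2-\Big(3V_-\ln\frac{x_0+\mu}{\eta+\mu}\Big)^{\frac23}\Big|\le2\theta^2 .
\end{equation}
If in addition $\eta(0)=0$, and $V_-=0$ or $\mu>0$, then $\eta'$ has a finite limit at $z=0$.
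\end{lemma}
\begin{proof}
\textbf{Step 1. The remainder.} Write $V:=V_-$, so that $U-V=v+W'z$. By \eqref{w1} we have $f\le1/\eta\le2/(\theta z)$ and $\int_0^\delta\eta^{a-1}\dd z\le2x_0^a/(a\theta)$. The Cauchy--Schwarz inequality and \eqref{w2} therefore give
\begin{equation}\label{rem}
\int_0^\delta f|U-V|\dd z\le\Big(\frac{2Nx_0^a}{a\theta}\Big)^{\frac12}+\frac{4\delta\|W\|}{\theta}\le4\kappa\theta^2 .
\end{equation}

\textbf{Step 2. Integration in von-Mises coordinates.} Put $g:=fU/\sqrt u$ and note that $\dd z=\dd x/\sqrt u$. By \eqref{mises},
\begin{equation}\label{integrated}
xu_x=xu_x(x_0)-2\int_x^{x_0}\frac x{x'}\,g\dd x',\qquad u-xu_x=\theta^2-x_0u_x(x_0)+2\int_x^{x_0}g\dd x'.
\end{equation}
We split $U=V+(U-V)$. The first part contributes at most $4V/\theta$ to the first formula, and the second part is controlled by \eqref{rem}. Hence $|xu_x|\le14\kappa\theta^2$, and
\[
u=\theta^2+J+e,\qquad J:=2V\int_x^{x_0}\frac{\dd x'}{(x'+\mu)\sqrt u},\qquad|e|\le24\kappa\theta^2 .
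\]
Since $J\ge0$, the first two bounds in \eqref{profile} follow.

\textbf{Step 3. The logarithmic law.} Step 2 gives $J\le u\le J+2\theta^2$. Since $-\sqrt u\,J_x=2V/(x+\mu)$ and $J(x_0)=0$, integration yields
\[
J^{\frac32}\le3V\ln\frac{x_0+\mu}{x+\mu}\le(J+2\theta^2)^{\frac32}.
\]
This proves the third bound. If $V=0$ or $\mu>0$, then $g\in L^1(0,x_0)$ by \eqref{rem}. By \eqref{integrated} and dominated convergence, $xu_x\to0$ and $u$ converges as $x\downarrow0$.
\end{proof}

\subsection{Weighted estimates}
We introduce the densities
\[
\mathcal A:=\eta^2v''(\omega v)''+4\sigma v'(\omega v)',\qquad \mathcal B:=2\omega f|v||v'|\big(|v|+\|W\|\big).
\]

\begin{lemma}\label{lem:coercive}
Let $\eta$ be smooth and positive on $[0,1]$ and wedge-like at $z=0$, and suppose $v(0)=0$. Then
\[
\int_0^\delta(\mathcal A-\mathcal B)\dd z\ge\frac14\int_0^\delta\omega\big(\eta^2v''^2+\eta'^2v'^2\big)\dd z .
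\]
\end{lemma}
\begin{proof}
Put $p:=\omega^{1/2}\eta v''$, $q:=\omega^{1/2}\eta'v'$, and $r:=\omega^{1/2}\eta'^2v/\eta$. Norms are taken in $L^2(0,\delta)$.

\textbf{Step 1. A Hardy inequality.} By \eqref{profile}, the function $G:=\eta'^3\eta^{-1-a}>0$ satisfies $G'\le-\frac14\eta'^4\eta^{-2-a}$. Hence
\[
\tfrac14\|r\|^2\le-\int_0^\delta G'v^2\dd z\le2\int_0^\delta Gvv'\dd z\le2\|r\|\|q\|,
\]
that is, $\|r\|\le8\|q\|$.

\textbf{Step 2. The form $\mathcal A$.} By \eqref{profile} we have $\eta'^2\le4\sigma\le3\eta'^2$. Moreover, $\eta|\omega'|=a\omega\eta'$ and $\eta^2|\omega''|\le2a\omega\eta'^2$. Therefore
\[
\mathcal A\ge p^2+q^2-a\big(2|pq|+2|pr|+3|qr|\big).
\]
Step 1 gives $\int_0^\delta\mathcal A\dd z\ge(1-33a)(\|p\|^2+\|q\|^2)\ge\frac12(\|p\|^2+\|q\|^2)$.

\textbf{Step 3. The form $\mathcal B$.} By \eqref{w1}, $\int_0^\delta\omega v'^2\dd z\le4\theta^{-2}\|q\|^2$. It follows that $v^2\le4z\,x_0^a\theta^{-2}\|q\|^2$ and $fv^2\le8x_0^a\theta^{-3}\|q\|^2$. With \eqref{w2} we obtain
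\begin{align*}
\int_0^\delta\omega fv^2|v'|\dd z&\le\big(32Nx_0^a\theta^{-5}\big)^{\frac12}\|q\|^2\le\kappa\|q\|^2,\\
\|W\|\int_0^\delta\omega f|v||v'|\dd z&\le8\theta^{-3}\|W\|\,\|r\|\|q\|\le64\kappa\|q\|^2 .
\end{align*}
Thus $\int_0^\delta\mathcal B\dd z\le130\kappa\|q\|^2\le\frac14\|q\|^2$.
\end{proof}

The last lemma of this section measures the distance to a parabola.

\begin{lemma}\label{lem:parabola}
Let $\phi\in C^0([0,1])\cap H^3_{\rm loc}((0,1))$ satisfy $\phi(0)=\phi(1)=\int_0^1\phi\dd z=0$. Then $\sup d^k|\phi^{(k)}|\lesssim\int_0^1d^2|\phi'''|\dd z$ for $k=0,1,2$.
\end{lemma}
\begin{proof}
Write $\phi=P+\varrho$, where $P$ is a quadratic polynomial and
\[
\varrho(z):=\frac12\int_{1/2}^z(z-z')^2\phi'''(z')\dd z'.
\]
For $z'$ between $z$ and $\frac12$ we have $|z-z'|\le2d(z')$ and $d(z)\le d(z')$, so the estimate holds for $\varrho$. The polynomial $P$ is determined by $P(0)$, $P(1)$, and $\int P$. Each of these is bounded by $\sup|\varrho|$.
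\end{proof}

\section{Nonlinear estimates for a regularized problem}\label{sec:nonlinear}
\subsection{The regularized problem}
Let $V_\pm\ge0$ be smooth, and let $\mu$ solve $\mu_\tau=W'\mu$ with $\mu(0)=\lambda$. Since $W'\le0$, we have $\mu\le1$. Let $\eta_0$ be smooth and positive on $[0,1]$. We solve \eqref{eq} with
\begin{equation}\label{reg}
\eta=\eta_0\quad\text{and}\quad v=0\quad\text{at }z=0,1,\qquad\qquad\eta(0,\cdot)=\eta_0 .
\end{equation}
Note that $\eta(\tau_2)-\eta(\tau_1)$ is the derivative of $-\int_{\tau_1}^{\tau_2}\eta v\dd\tau$. For a compact interval $I$ and $|\tau_2-\tau_1|\le1$, the Gagliardo--Nirenberg inequality therefore gives
\begin{equation}\label{holder}
\|\eta(\tau_2)-\eta(\tau_1)\|_{C^2(I)}\le C_I|\tau_2-\tau_1|^{\frac18}\sup_\tau\big(\|\eta v\|_{L^2(I)}+\|\eta\|_{H^3(I)}\big).
\end{equation}

\begin{lemma}\label{lem:reg}
Suppose that $\eta_0$ satisfies the boundary condition $v=0$ at $\tau=0$. Then \eqref{eq}, \eqref{reg} has a positive maximal solution $\eta\in C^0([0,\tau_*);C^3([0,1]))$. It is smooth for $\tau>0$ and conserves mass. It can be continued as long as $\|\eta\|_{H^3}+\|1/\eta\|_{L^\infty}$ stays bounded.
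\end{lemma}
\begin{proof}
This is standard parabolic theory. The boundary conditions prescribe $\eta$ and $\eta'''$ as smooth functions of $\tau$, so they are linear. They satisfy the complementing condition. Indeed, for $\operatorname{Re}\nu\ge0$ and $\nu\ne0$, the decaying solutions $e^{k_1z},e^{k_2z}$ of $\nu\phi+\phi''''=0$ have $k_1=\pm ik_2$, so $k_1^3\ne k_2^3$.

Fix $p>5$. By \cite{Sol,DHP}, the linear problem with continuous, uniformly parabolic coefficients and compatible data is uniquely solvable in $W^{1,p}(L^p)\cap L^p(W^{4,p})\subset C^0(C^3)$. Our coefficients depend on the solution only through $\eta$ and $\eta'$. A contraction argument thus gives a local solution, and Schauder estimates give smoothness for $\tau>0$. Under the stated bound, \eqref{holder} shows that the coefficients are H\"older continuous up to $\tau_*$. The linear theory then applies on $[0,\tau_*]$, and the solution continues.
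\end{proof}

\subsection{The differential inequality}
\begin{lemma}\label{lem:identity}
For $\tau>0$ the solution of Lemma~\ref{lem:reg} satisfies
\begin{equation}\label{identity}
\frac12\frac{\mathrm dN}{\mathrm d\tau}+\int_0^1(\mathcal A-\mathcal B)\dd z\le3\|W\|N+\big(2\|W\|^2+\|W_\tau\|\big)\int_0^1\omega f|v|\dd z .
\end{equation}
\end{lemma}
\begin{proof}
Let $D=\partial_\tau+v\partial_z$. From \eqref{eq} and $D(\phi')=(D\phi)'-v'\phi'$ we get
\[
D\eta=-\eta v',\qquad D\eta'=-\eta v''-2\eta'v',\qquad D\eta''=-\eta v'''-3\eta'v''-3\eta''v'.
\]
Consequently,
\[
D\sigma=(\eta^2v'')'-4\sigma v',\qquad D\omega=a\omega v',\qquad(D+v')f=bf,
\]
where $b:=(1+f\eta)v'-f\mu_\tau$. By \eqref{W}, $|b|\le2|v'|+2\|W\|$. Applying $D+v'$ to $f(v+W)=-\sigma'$ yields
\begin{equation}\label{veq}
fDv+(\eta^2v'')''-4(\sigma v')'=-bf(v+W)-f(W_\tau+vW').
\end{equation}
At $z=0,1$ we have $v=0$ and $\eta_\tau=0$, hence also $v'=0$. We may therefore test \eqref{veq} with $\omega v$ without boundary terms. Using $\frac{\mathrm d}{\mathrm d\tau}\int\phi\dd z=\int(D+v')\phi\dd z$, we find
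\[
\frac12\frac{\mathrm dN}{\mathrm d\tau}+\int_0^1\mathcal A\dd z=\int_0^1\omega f\Big(\frac a2v'v^2-\frac12bv^2-bWv-W_\tau v-W'v^2\Big)\dd z .
\]
The bounds for $b$ and $|W'|\le2\|W\|$ give \eqref{identity}.
\end{proof}

We now assume that, for some $K\ge1$,
\begin{equation}\label{K}
\min_{I_\delta}\eta\ge\frac1K,\qquad|\eta'(\delta)|,\,|\eta'(1-\delta)|\ge\frac1K,\qquad\|\eta\|_{C^2(I_\delta)}+N+\|W\|\le K,
\end{equation}
and we put
\[
Q:=\|v\|_{H^2(I_\delta)}^2+\int_{(0,1)\setminus I_\delta}\omega\big(\eta^2v''^2+\eta'^2v'^2\big)\dd z .
\]

\begin{proposition}\label{prop:ineq}
Suppose that, at some time $\tau>0$, the solution of Lemma~\ref{lem:reg} is wedge-like at both ends and satisfies \eqref{K}. Then, with constants depending only on $K$ and $\delta$,
\begin{equation}\label{basic}
d\lesssim\eta\lesssim1,\qquad N+\|v'\|_{L^2(0,1)}^2\lesssim Q,
\end{equation}
and
\begin{equation}\label{ineq1}
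\frac{\mathrm dN}{\mathrm d\tau}+cQ\le C\big(1+\|W_\tau\|^2\big).
\end{equation}
If moreover $\sigma\ge1$ on $I_\delta$, and if $a$, $N$, and $\|W\|$ are small in terms of $K$ and $\delta$, then
\begin{equation}\label{ineq2}
\frac{\mathrm dN}{\mathrm d\tau}+cQ\le C\big(\|W\|^4+\|W_\tau\|^2\big).
\end{equation}
\end{proposition}
\begin{proof}
\textbf{Step 1. The forcing.} The bounds for $\eta$ and $v'$ in \eqref{basic} follow from \eqref{w1} and \eqref{K}. They imply $v^2\lesssim d\,Q$ and $\omega f\lesssim d^{-1-a}$. Hence $N\lesssim Q$ and $\int\omega f|v|\dd z\lesssim Q^{1/2}$. The right-hand side of \eqref{identity} is thus at most
\begin{equation}\label{forcing}
3\|W\|N+C\big(\|W\|^2+\|W_\tau\|\big)Q^{\frac12}.
\end{equation}

\textbf{Step 2. The interior.} On $I_\delta$ we have $\eta\simeq\omega\simeq f\simeq1$ and $|\omega'|+|\omega''|\lesssim a$. With norms taken on $I_\delta$,
\begin{align}
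\int_{I_\delta}\mathcal A\dd z&\ge\int_{I_\delta}\omega\big(\eta^2v''^2+4\sigma v'^2\big)\dd z-Ca\|v\|_{H^2}\|v\|_{H^1},\label{intA}\\
\int_{I_\delta}\mathcal B\dd z&\lesssim\big(\|v\|_{L^\infty}+\|W\|\big)N^{\frac12}\|v'\|_{L^2}.\label{intB}
\end{align}
The two remaining intervals are covered by Lemma~\ref{lem:coercive}.

\textbf{Step 3. Proof of \eqref{ineq1}.} We have $\|v\|_{L^2}^2\lesssim N\le K$ and $|\sigma|\lesssim1$ on $I_\delta$. By interpolation, \eqref{intA} is therefore at least $c\|v\|_{H^2}^2-C$. Since $\|v\|_{L^\infty}^2\lesssim\|v\|_{L^2}\|v\|_{H^1}$, the right-hand side of \eqref{intB} is at most $C(Q^{3/4}+Q^{1/2})$. Young's inequality and \eqref{forcing} give \eqref{ineq1}.

\textbf{Step 4. Proof of \eqref{ineq2}.} Let $\sigma\ge1$ on $I_\delta$. Since $\|v\|_{L^2(I_\delta)}\le\|v'\|_{L^2(0,1)}$, the first term in \eqref{intA} together with the contributions of Lemma~\ref{lem:coercive} is at least $cQ$. The error in \eqref{intA}, the term \eqref{intB}, and $3\|W\|N$ add up to at most $C(a+N^{1/2}+\|W\|)Q$. We absorb them and apply Young's inequality in \eqref{forcing}.
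\end{proof}

\section{Existence and uniqueness of strong solutions}\label{sec:exist}
\subsection{Uniform bounds}
We first approximate the data. Extend $V_\pm$ by $V_\pm(0)$ to $\tau<0$, and mollify with a nonnegative kernel supported in $(0,\eps)$. This preserves the sign, the initial value, and the supremum and Lipschitz bounds.

In case (A), choose $g_\eps\in C_c^\infty((0,1))$ with $g_\eps\to h_0'''$ in $L^2$. Let $\eta_0^\eps$ have third derivative $g_\eps$, boundary values $\eps$, and integral $\eps+\int h_0$. Then $\eta_0^\eps\to h_0$ in $H^3$, and $v=0$ near $z=0,1$ initially. Moreover,
\[
N(0)=\int_0^1(\eta_0^\eps)^{2-a}(\eta_0^\eps+\lambda)g_\eps^2\dd z\lesssim\|g_\eps\|_{L^2}^2 .
\]

In case (B), put $\eta_0^\eps(z):=h_0(\eps+(1-2\eps)z)$. By Lemma~\ref{lem:sign}, $\eta_0^\eps\gtrsim d$. The initial velocity $(1-2\eps)^3U_0(\eps+(1-2\eps)z)$ converges to $U_0$ in $H^1$. We add constants of size $o(1)$ to the mollified $V_\pm$ so that $v=0$ at $z=0,1$ initially. The speeds remain positive on a fixed initial time interval. Since $v(0,\cdot)$ is bounded in $H^1_0$, the value $N(0)$ is bounded uniformly in $\eps$.

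Let $\eta^\eps$ be the corresponding solution from Lemma~\ref{lem:reg}.

\begin{proposition}\label{prop:uniform}
In the situation of Theorem~\ref{th:local} there are $a,\delta,K,\tau_0>0$ such that the following holds for all small $\eps$ and all admissible $\lambda$. The solution $\eta^\eps$ exists on $[0,\tau_0)$, is wedge-like at both ends, and satisfies \eqref{K} and $\int_0^\tau Q\dd\tau'\lesssim1+\tau$. In the situation of Theorem~\ref{th:global} one can take $\tau_0=\int_0^TR^{-7}\dd t$.
\end{proposition}
\begin{proof}
We drop the index $\eps$. For a reference profile $\bar\eta$ and constants $\rho,N_*$ chosen below, consider the conditions
\begin{equation}\label{boot}
\|\eta-\bar\eta\|_{C^2(I_\delta)}\le\rho,\qquad N\le N_*,\qquad\eqref{w1}\text{ holds at both ends}.
\end{equation}
All quantities involved are continuous in $\tau$. We will arrange that \eqref{boot} holds strictly at $\tau=0$ and that it implies \eqref{w2} and \eqref{K}.

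While \eqref{boot} holds, Lemma~\ref{lem:profile} improves its third condition. Furthermore, $\|\eta\|_{H^3}+\|1/\eta\|_{L^\infty}$ is then bounded for fixed $\eps$, so the solution continues. It remains to improve the first two conditions.

\textbf{Step 1. Short times.} Let $a=10^{-2}$, $\bar\eta=h_0$, and $N_*=1+\sup_{\eps,\lambda}N(0)$. Choose $\delta$ so small that $h_0$ satisfies \eqref{w1} and \eqref{w2} strictly at both ends, with $N_*$ and $W(0)$ in place of $N$ and $W$.

In case (A) this is possible because $x_0\to0$ and $\theta\to h_0'(0)>0$ as $\delta\downarrow0$, while $h_0''$ is bounded and $W(0)=0$. In case (B) it follows from Lemma~\ref{lem:sign}, since $\theta\to\infty$ while $x_0h_0''(\delta)$ stays bounded. There we also require $h_0$ to be concave within distance $2\delta$ of the ends. In both cases \eqref{boot} then holds strictly at $\tau=0$, for any $\rho>0$ and all small $\eps$.

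Next choose $\rho$ and $\tau_0$ so small that \eqref{boot} implies \eqref{w2} and \eqref{K} for $\tau<\tau_0$. Then $\|\eta v\|_{L^2(I_\delta)}+\|\eta\|_{H^3(I_\delta)}\lesssim1$, and \eqref{ineq1} and \eqref{holder} give
\[
N(\tau)+c\int_0^\tau Q\dd\tau'\le N(0)+C\tau,\qquad\|\eta(\tau)-\eta(0)\|_{C^2(I_\delta)}\le C\tau^{\frac18}.
\]
After decreasing $\tau_0$, both conditions are improved.

\textbf{Step 2. Slow paths.} Let $\bar\eta=6d$, whose stress is $\sigma\equiv18$, and let $\delta=10^{-4}$. Then $\bar\eta$ satisfies \eqref{w1} and the first inequality of \eqref{w2} strictly. Fix $\rho$ so small that the first condition in \eqref{boot} implies this inequality and $\sigma\ge1$ on $I_\delta$, and, when $N,\|W\|\le1$, also \eqref{K} with a universal $K$. Then fix $a$ as required for \eqref{ineq2}.

By \eqref{slow}, $\|W\|\le\eps_0$ and $\|W_\tau\|\le\eps_0+12\eps_0^2$. For small $N_*$ and $\eps_0$, the remaining inequalities in \eqref{w2} and the hypotheses of \eqref{ineq2} therefore hold.

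Apply Lemma~\ref{lem:parabola} to $\phi=\eta-\eps-6d$. Since $\eta\gtrsim d$, we have $d^2|\eta'''|\lesssim|v|+\|W\|$. Hence
\begin{equation}\label{close}
\|\phi\|_{L^\infty(0,1)}+\|\phi\|_{C^2(I_\delta)}\lesssim N^{\frac12}+\|W\| .
\end{equation}
This improves the first condition in \eqref{boot} if $N_*$, $\eps_0$, and $\eps$ are small. From \eqref{ineq2} and $N\lesssim Q$ we obtain
\begin{equation}\label{decay}
N(\tau)\le e^{-c\tau}N(0)+C\int_0^\tau e^{-c(\tau-\tau')}\big(\|W\|^4+\|W_\tau\|^2\big)\dd\tau'\lesssim\eps_0^2 .
\end{equation}
This improves the second condition once $\eps_0^2\ll N_*$. Initially \eqref{boot} holds strictly, because $\|\eta_0^\eps-6d\|_{H^3}\lesssim\eps_0$ for small $\eps$. The bound for $Q$ follows by integrating \eqref{ineq2}.
\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{prop:unique}
Let $\lambda=0$, and let $\eta,\tilde\eta$ come from strong solutions with the same datum and the same receding path. Suppose that $\tilde\eta\simeq\eta$ on $[0,\tau_1]\times(0,1)$, that $|\eta'|\lesssim\eta/d$ there, and that
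\begin{equation}\label{twosided}
\eta\simeq d\,\big(1+V_\pm\ln\tfrac2d\big)^{\frac13},
\end{equation}
with $V_-$ for $z\le\frac12$ and $V_+$ for $z>\frac12$. Then $\tilde\eta=\eta$ on $[0,\tau_1]\times(0,1)$.
\end{proposition}
\begin{proof}
\textbf{Step 1. An identity.} Put $\psi:=\int_0^z(\eta-\tilde\eta)\dd z'$. By conservation of mass, $\psi=\psi'=0$ at both ends. We have $\psi_\tau=\tilde\eta\tilde v-\eta v$, which can be written as
\[
\psi_\tau+\eta^3\psi''''=B\psi',\qquad B:=W-\Big(1+\frac\eta{\tilde\eta}+\frac{\eta^2}{\tilde\eta^2}\Big)(W+\tilde v).
\]
In particular, $|B|\lesssim|W|+|\tilde v|$.

By \eqref{twosided}, $|\psi|\lesssim d^2\ln\frac2d$. With norms in $L^2(0,1)$, we also have $|v|\lesssim d^{1/2}\|v'\|$, and the same holds for $\tilde v$. Moreover, Hardy's inequality gives
\[
\|\eta_\tau/\eta\|=\|v'+v\eta'/\eta\|\lesssim\|v'\| .
\]
Hence $\partial_\tau(\psi^2\eta^{-3})$ is integrable in $(\tau,z)$. The function $Y:=\int_0^1\psi^2\eta^{-3}\dd z$ is thus absolutely continuous, with $Y(0)=0$.

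For almost every $\tau$ both velocities are bounded. Therefore $\psi''''=O(d^{-2})$, $\psi'''=O(d^{-1})$, and $\psi''=O(\ln\frac2d)$. We can then test with $\psi\eta^{-3}$ and integrate by parts twice without boundary terms:
\[
\frac12\frac{\mathrm dY}{\mathrm d\tau}+\|\psi''\|^2=\int_0^1\frac{B\psi\psi'}{\eta^3}\dd z-\frac32\int_0^1\frac{\psi^2}{\eta^3}\frac{\eta_\tau}\eta\dd z .
\]

\textbf{Step 2. Gronwall's inequality.} By Hardy's inequality,
\[
\|\psi/d^2\|+\|\psi'/d\|+\|\psi/d^{3/2}\|_{L^\infty}\lesssim\|\psi''\| .
\]
The last integral in Step 1 and the contribution of $\tilde v$ are therefore at most
\[
C\big(\|v'\|+\|\tilde v'\|\big)Y^{\frac12}\|\psi''\| .
\]
Near each end we have $|W|\lesssim V_\pm+d$, so \eqref{twosided} gives $|W|\eta^{-3}\lesssim d^{-3}/\ln\frac2d$. For small $r>0$, the contribution of $W$ from $\{d<r\}$ is thus at most $\frac12\|\psi''\|^2$. The contribution from $\{d\ge r\}$ is at most $C_rY^{1/2}\|\psi''\|$. Altogether,
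\[
\frac{\mathrm dY}{\mathrm d\tau}\lesssim\big(1+\|v'\|^2+\|\tilde v'\|^2\big)Y .
\]
The factor is integrable in $\tau$, so $Y\equiv0$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorems~\ref{th:local} and \ref{th:global}]
Let $T_0$ correspond to $\tau_0$ from Proposition~\ref{prop:uniform}. We work on a compact subinterval of $[0,\tau_0)$ and conclude by a diagonal argument.

\textbf{Step 1. Compactness.} By \eqref{profile}, \eqref{K}, and \eqref{basic},
\begin{equation}\label{bounds}
d\lesssim\eta^\eps\lesssim1,\qquad|(\eta^\eps)'|\lesssim\big(\ln\tfrac2d\big)^{\frac13},\qquad N\le K .
\end{equation}
The velocities $v^\eps$ are bounded in $L^2(H^1_0)\cap L^2(H^2_{\rm loc})$. The bound for $N$ shows that $\eta^\eps$ is bounded in $L^\infty(H^3_{\rm loc})$.

By \eqref{holder} and the Arzel\`a--Ascoli theorem, a subsequence converges to some $\eta$ in $C^0(C^2_{\rm loc})$. By \eqref{bounds}, it also converges in $C^0(W^{1,p}(0,1))$ for all $p<\infty$. In particular, $\eta$ vanishes at $z=0,1$ and equals $h_0$ at $\tau=0$.

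At every time, $(\eta^\eps)'''$ converges weakly in $L^2_{\rm loc}$. Hence $v^\eps\rightharpoonup v=U-W$, and \eqref{eq} holds in the limit. By lower semicontinuity, $\eta$ inherits all of the above bounds, and it is wedge-like at both ends at every time.

\textbf{Step 2. Regularity.} Since $v\in L^2(H^2_{\rm loc})$, we have $\eta\in L^2(H^5_{\rm loc})$. In the original variables, $h$ thus solves \eqref{tfe} almost everywhere in $\{h>0\}$. There the equation is locally uniformly parabolic with H\"older coefficients. Interior Schauder theory shows that $h$ is smooth for $t>0$. So $h$ is a strong solution, and it belongs to $C^0([0,T_0);W^{1,p}(\R))$.

\textbf{Step 3. Asymptotics.} We apply Lemma~\ref{lem:profile} to $\eta$. Recall that $|\eta'|=R^2|h_y|$ and $V_\pm=R^6|\dot s_\pm|$. Moreover,
\[
\Big|\ln\frac{x_0+\mu}{\eta+\mu}-\ln_+\frac1{h+\lambda}\Big|\le\Big|\ln\frac{x_0+\mu}R\Big|\lesssim1 .
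\]
Hence \eqref{profile} gives \eqref{law}.

Let $\lambda=0$. By \eqref{bounds}, $\ln\frac1h=(1+o(1))\ln\frac1\xi$ as $\xi\downarrow0$. If $\dot s_\pm(t)\ne0$, integrating \eqref{law} therefore gives \eqref{typeb}. In that case $\int W^2\eta^{-1}\dd z=\infty$, whereas $\int v^2\eta^{-1}\dd z\lesssim N<\infty$. So the dissipation is infinite. If $\dot s_\pm(t)=0$, the last assertion of Lemma~\ref{lem:profile} applies. This proves (i) and (ii).

\textbf{Step 4. Uniqueness and the converse.} For $\lambda=0$, \eqref{profile} and \eqref{bounds} give $|\eta'|\simeq(1+V_\pm\ln\frac2d)^{1/3}$ near the ends. Integration yields \eqref{twosided} and $|\eta'|\lesssim\eta/d$. Proposition~\ref{prop:unique} now proves (iii).

Any strong solution with $\lambda=0$ satisfies \eqref{kin} for almost every $t$. Lemma~\ref{lem:sign} then gives $\dot s_-\ge0\ge\dot s_+$ for almost every $t$, and hence for all $t$ by continuity.

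\textbf{Step 5. Slow paths.} In the situation of Theorem~\ref{th:global} we have $T_0=T$. The bound $|\eta-6d|\lesssim\eps_0$ follows from \eqref{close} and \eqref{decay}. If the path is eventually constant, then $W$ eventually vanishes and $\tau$ is eventually an affine function of $t$. The same two estimates then give exponential convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:slip}]
For $\lambda>0$ the contact angles exist by Lemma~\ref{lem:profile}. Letting $y\to s_\pm(t)$ in \eqref{law} gives
\[
\Big|\theta_\pm^\lambda(t)^2-\big(3|\dot s_\pm(t)|\ln\tfrac1\lambda\big)^{\frac23}\Big|\le C,
\]
which implies the limit for the angles.

The bounds in Step 1 of the previous proof are uniform in $\lambda$. By Steps 1 and 2, every sequence $\lambda\downarrow0$ thus has a subsequence along which $h^\lambda$ converges uniformly to a strong solution with $\lambda=0$. The limit is wedge-like at both ends, so it satisfies \eqref{twosided} by Step 4. By Proposition~\ref{prop:unique} it equals $h^0$. Hence the whole family converges.
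\end{proof}

\end{document}
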